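\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,euscript,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem \ref{thm:shift}}
\newtheorem*{thmB}{Theorem \ref{thm:boundary}}
\newtheorem*{thmC}{Theorem \ref{thm:criterion}}
\newtheorem*{thmD}{Theorem \ref{thm:distance}}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\bR}{\mathbb R}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bN}{\mathbb N}
\newcommand{\cM}{\EuScript M}
\newcommand{\cH}{\EuScript H}
\newcommand{\cP}{\EuScript P}
\newcommand{\cE}{\EuScript E}
\newcommand{\Mmax}{\cM_{\max}}
\newcommand{\Ptop}{P_{\rm top}}
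\newcommand{\htop}{h_{\rm top}}
\DeclareMathOperator{\Rot}{Rot}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\inn}{int}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\var}{var}

\title{On the rotation sets and entropies of computable potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burr, Schmoll and Wolf proved that a computable potential $\Phi:X\to\bR^m$ on a
transitive subshift of finite type has a computable rotation set, and that its
localized entropy is computable in the interior of this set. We prove the exact
converse: every set and function with these computability properties that obey the
necessary convexity constraints come from a computable potential. This lets us
describe all possible boundary values of the localized entropy. For instance, the
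rotation set can be the unit ball while the entropy is a non-computable number at
every boundary point. For general systems of finite entropy, we replace their
sufficient condition for computability by a necessary and sufficient one. Our main
tool is a formula for the distance from a given potential to the potentials with a
prescribed rotation set and entropy function. Among maps with positive topological
entropy and upper semi-continuous entropy, we determine exactly those for which
this formula holds.
\end{abstract}

\keywords{Generalized rotation sets, localized entropy, topological pressure,
computability, flexibility}
\subjclass[2020]{Primary 37D35, 37E45, 03D78; Secondary 37B10, 52A20}
\maketitle

\section{Introduction}

\subsection{Motivation}
Two objects summarize the long-term behavior of a vector-valued observable of a
dynamical system. The rotation set records which averages occur, and the localized
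entropy records how much complexity is compatible with each average. Both are basic
in multifractal analysis, in ergodic optimization and in the study of ground states.
Since closed formulas are rare, one would like to approximate them by an algorithm
with a guaranteed error.

Consider, for example, the full shift on $\{0,1\}$. For the potential $x\mapsto x_1$,
the rotation set is $[0,1]$ and the localized entropy is
$-w\log w-(1-w)\log(1-w)$, which is easy to evaluate everywhere. For the potential
$x\mapsto\dist(x,Y)$, where $Y$ is a subshift, the localized entropy at the endpoint
$0$ is the topological entropy of $Y$. This number depends on words of unbounded
length, and a good uniform approximation of the potential says little about it.
Interior points and boundary points thus behave quite differently.

Burr, Schmoll and Wolf \cite{BSW} proved that, for a computable potential on a
transitive subshift of finite type (SFT), the rotation set is computable and the
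localized entropy is computable in its interior. They deduced the second statement
from a sufficient condition for general systems. They also showed that the entropy
at a boundary point can jump when the potential is perturbed, and took this as
evidence that it is not computable there. In this paper, we determine exactly which
rotation sets and entropy functions belong to computable potentials, boundary values
included.

Several later papers bear on this question. Wolf \cite{Wo} showed that the localized
entropy of a fixed potential can be discontinuous at the boundary. Burr and Wolf
\cite{BW} proved, for scalar potentials on transitive SFTs, that the entropy at an
endpoint is an upper semi-computable function of the potential and is continuous
exactly where it vanishes. The computability of the pressure is studied in
\cite{Sp,BDWY,HP}, and that of maximal ergodic averages in \cite{GH}.

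There is also a literature on realization problems without computability. Kucherenko
and Wolf \cite{KW} showed that every compact convex set is a rotation set.
Pavez-Molina \cite{PM} proved that $\Phi\mapsto\Rot(\Phi)$ is open and onto for
non-uniquely ergodic maps with dense periodic measures. Kucherenko and Quas \cite{KQ}
realized prescribed pressure functions on an orthant. The closest earlier result is
due to Hou, Lin and Tian \cite{HLT}. They characterize the entropy spectra and
pressure functions of \emph{continuous} vector-valued potentials on transitive
two-sided SFTs, and of scalar potentials on a wider class of systems. Their proof
rests on Lazar's affine selection theorem \cite{La}. Finally, Hedges \cite{He}
computes a potential that freezes on a prescribed ergodic measure by combining a
distance formula with a search through approximations. Our algorithm follows the
same two-step plan, with a different distance formula.

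\subsection{Background material from dynamical systems}\label{sec:background}
Throughout, $f:X\to X$ is a continuous map on a compact metric space whose
topological entropy $h=\htop(f)$ is finite. We write $\cP$ for the Borel probability
measures on $X$ with the weak$^\ast$ topology, $\cM\subset\cP$ for the invariant
ones, and $h_\mu$ for the entropy of $\mu\in\cM$. The measures of maximal entropy
form the set $\Mmax=\{\mu\in\cM:h_\mu=h\}$.

We use the Euclidean norm $|\cdot|$ on $\bR^m$, with closed unit ball $B$, and the
supremum norm $\|\cdot\|$ on $C(X,\bR^m)$. For $\Phi\in C(X,\bR^m)$ and $\mu\in\cP$
put $\rv_\Phi(\mu)=\int\Phi\,d\mu$. The \emph{rotation set} and the \emph{localized
entropy} are
\[
\Rot(\Phi)=\rv_\Phi(\cM),\qquad
\cH_\Phi(w)=\sup\{h_\mu:\mu\in\cM,\ \rv_\Phi(\mu)=w\}.
\]
The \emph{pressure function} is $P_\Phi(v)=\Ptop(v\cdot\Phi)$, $v\in\bR^m$. We write
$\ri K$ for the relative interior of a convex set $K$ and $d_H$ for the Hausdorff
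metric. It is convenient to combine $\Rot(\Phi)$ and $\cH_\Phi$ into one set, the
\emph{entropy body}
\[
G(\Phi)=\overline{\{(\rv_\Phi(\mu),t):\mu\in\cM,\ 0\le t\le h_\mu\}}
\subset\bR^m\times[0,h].
\]

\begin{definition}
A \emph{body} is a compact convex set $G\subset\bR^m\times[0,h]$ whose slices
$G_t=\{w:(w,t)\in G\}$, $0\le t\le h$, are nonempty and satisfy $G_t\subset G_s$ for
$s\le t$. It is \emph{pointed} if $G_h$ is a single point. The distance between two
bodies is
\[
\rho(G,G')=\sup_{0\le t\le h}d_H(G_t,G'_t).
\]
\end{definition}

Every $G(\Phi)$ is a body. Some of our results use the following properties of $f$.
\begin{enumerate}
\item[(U)] $h>0$, and $\mu\mapsto h_\mu$ is upper semi-continuous on $\cM$.
\item[(E)] For every $\mu\in\cM$ and $t\in[0,h_\mu]$ there are ergodic measures
$\nu_n\to\mu$ with $h_{\nu_n}\to t$.
\item[(C)] $X$ is a computable compact metric space, and $\Ptop$ is a computable
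function on $C(X,\bR)$.
\end{enumerate}
Transitive SFTs and transitive sofic shifts of positive entropy have all three
properties and a unique measure of maximal entropy, see Section \ref{sec:shifts}.

\subsection{Statement of the results}
Our main result shows that the conclusions of \cite[Theorems 5.8 and 6.5]{BSW} are
the only restrictions that computability of the potential imposes.

\begin{thmA}
Let $f:X\to X$ be a transitive SFT or sofic shift, one-sided or two-sided, with
$h>0$. Let $K\subset\bR^m$ be nonempty and let $H:K\to[0,\infty)$. There is a
computable potential $\Phi$ with $\Rot(\Phi)=K$ and $\cH_\Phi=H$ if and only if
\begin{enumerate}[\rm(a)]
\item $K$ is compact and convex, $H$ is concave and upper semi-continuous, and
$\max H=h$ is attained at exactly one point; and
\item $K$ is computable and $H$ is computable on $\ri K$.
\end{enumerate}
\end{thmA}

For two-sided SFTs, condition (a) alone characterizes the pairs that come from
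continuous potentials \cite{HLT}. We prove the theorem for every map with (U), (E),
(C) and a unique measure of maximal entropy. Moreover, one algorithm produces
$\Phi$ from approximations of the prescribed body (Theorem \ref{thm:algorithm}).
As a consequence, we obtain a complete answer to the question about the boundary.

\begin{thmB}
Suppose that $f$ satisfies {\rm(U)}, {\rm(E)}, {\rm(C)} and has a unique measure of
maximal entropy. Let $K\subset\bR^m$ be a computable compact convex set with nonempty
interior, and let $g:\partial K\to[0,h]$. There is a computable potential $\Phi$ with
$\Rot(\Phi)=K$ and $\cH_\Phi|_{\partial K}=g$ if and only if $g$ is upper
semi-computable, is concave on every segment in $\partial K$, and equals $h$ at no
more than one point.
\end{thmB}

In particular, a single computable potential can have the unit ball as its rotation
set and a non-computable entropy at every boundary point. So the obstruction at the
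boundary is more than a discontinuous dependence on $\Phi$. We also find all points
of continuity of $(\Phi,w)\mapsto\cH_\Phi(w)$, in every dimension
(Theorem \ref{thm:continuity}).

Next, we turn to general systems. The criterion \cite[Theorem 4.10]{BSW} assumes
upper semi-continuity of the entropy, approximating potentials with unique
equilibrium states, algorithms for the entropies and rotation vectors of these
states, and a computable lower bound for the distance to $\partial\Rot(\Phi)$. A
short argument based on convex duality replaces all of this by one condition, which
is also necessary.

\begin{thmC}
Let $f$ be any continuous map of finite entropy and let $\Phi\in C(X,\bR^m)$. The
following are equivalent:
\begin{enumerate}[\rm(i)]
\item $P_\Phi$ is computable;
\item $G(\Phi)$ is computable;
\item $\Rot(\Phi)$ is computable and $\cH_\Phi$ is computable on $\ri\Rot(\Phi)$.
\end{enumerate}
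Under {\rm(C)}, the map $\Phi\mapsto G(\Phi)$ is computable, and
$(\Phi,w)\mapsto\cH_\Phi(w)$ is computable on $\{(\Phi,w):w\in\inn\Rot(\Phi)\}$.
\end{thmC}

The converse direction rests on a result that does not involve computability. It
says exactly how far a potential has to be moved to acquire a prescribed entropy
body.

\begin{thmD}
Suppose that $f$ satisfies {\rm(U)}. Then {\rm(E)} holds if and only if, for every
$m$, every $\Phi\in C(X,\bR^m)$, every body $G$, and every continuous affine
surjection $a:\Mmax\to G_h$,
\begin{multline*}
\inf\{\|\Psi-\Phi\|:G(\Psi)=G,\ \rv_\Psi|_{\Mmax}=a\}\\
=\max\Big\{\rho(G(\Phi),G),\ \max_{\Mmax}|\rv_\Phi-a|\Big\}.
\end{multline*}
\end{thmD}

For a pointed body $G$ this reads
\begin{equation}\label{eq:pointed}
\inf\{\|\Psi-\Phi\|:G(\Psi)=G\}=\rho(G(\Phi),G).
\end{equation}
The finiteness of the left-hand side already extends the vector-valued realization of
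\cite{HLT}, formulated for the localized entropy, from two-sided SFTs to all maps with
(U) and (E). The equality is an analogue for entropy bodies of the openness theorem
of \cite{PM}, with the optimal constant. It is this quantitative form that makes an
algorithm possible.

\subsection{Outline of the paper}
Section \ref{sec:prelim} collects facts from computable analysis and convexity. In
Section \ref{sec:criterion} we prove the criterion for computability. Section
\ref{sec:distance} contains the distance formula, and Section \ref{sec:algorithm}
turns it into an algorithm. In Section \ref{sec:shifts} we verify our hypotheses for
shift maps. Section \ref{sec:boundary} treats boundary points. Results of \cite{BSW}
are numbered as in its first arXiv version.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basics from computability theory}
We use the standard notions of computable analysis, see \cite{We} and
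\cite[Section 2.1]{BSW}. An \emph{oracle} for $z\in\bR^k$ is a sequence of rational
points $z_n$ with $|z_n-z|<2^{-n}$. An oracle for a nonempty compact set
$A\subset\bR^k$ is a sequence of finite sets $F_n\subset\bQ^k$ with
$d_H(F_n,A)<2^{-n}$. An object is \emph{computable} if a Turing machine produces an
oracle for it. For sets, this agrees with the definition by finite unions of balls in
\cite{BSW}. A function is \emph{computable} on a set if a Turing machine converts
every oracle for a point of that set into an oracle for the value. A condition is
\emph{semi-decidable} if some machine halts exactly when it holds. Strict
inequalities between computable quantities are semi-decidable.

A real number is \emph{upper semi-computable} if it is the limit of a computable
non-increasing sequence of rationals. A function is upper semi-computable if it is
the pointwise limit of a non-increasing computable sequence of functions.

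We freely use the following standard facts, all of which hold uniformly in the data.
The image of a computable compact set under a function computable on it is
computable, and so is the maximum of such a function. The Hausdorff distance is
computable. A computable compact set contains a dense computable sequence of points.
The \emph{support function} of a compact set $A$ is
$\sigma_A(u)=\max_{z\in A}u\cdot z$.

\begin{lemma}\label{lem:support}
Let $A\subset\bR^k$ be compact and convex. From an oracle for $A$ one can compute
$\sigma_A$, and conversely. From either, and an oracle for $z$, the condition
$z\in\inn A$ is semi-decidable.
\end{lemma}

\begin{proof}
The function $\sigma_A$ is a maximum over $A$. Conversely, $\sigma_A$ provides a box
containing $A$ and the function
$\dist(z,A)=\max_{|u|\le1}(u\cdot z-\sigma_A(u))$. We obtain $F_n$ by keeping those
points of a fine rational grid in the box whose computed distance to $A$ is small.
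Finally, $z\in\inn A$ if and only if $\min_{|u|=1}(\sigma_A(u)-u\cdot z)>0$.
\end{proof}

We call $X$ a \emph{computable compact metric space} if it has a distinguished dense
sequence $(s_i)$ such that the distances $d(s_i,s_j)$ are uniformly computable and a
finite $2^{-n}$-net of points $s_i$ can be computed from $n$. A \emph{basic potential}
is a map $X\to\bR^m$ whose coordinates are rational polynomials in the functions
$d(\cdot,s_i)$. Basic potentials can be enumerated, have uniformly computable norms,
and are dense by the Stone--Weierstrass theorem. An oracle for $\Phi$ is a sequence
of basic potentials $\Theta_n$ with $\|\Theta_n-\Phi\|<2^{-n}$. A potential has a
computable oracle if and only if it is a computable function on $X$. Indeed, for a
computable function $\Phi$ the numbers $\|\Phi-\Theta\|$ are computable, so an oracle
is found by search; the converse is clear. On an SFT or a sofic shift, with one of
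the usual metrics $d_\theta$ for computable $\theta$, one may equivalently take the
locally constant rational potentials as the basic ones.

\subsection{The thermodynamic formalism and convex bodies}
We recall from \cite{Wa} that $\mu\mapsto h_\mu$ is affine, that $h_\mu$ is the
average of the entropies of the ergodic components of $\mu$, and that
\begin{equation}\label{eq:vp}
\Ptop(\varphi)=\sup_{\mu\in\cM}\Big(h_\mu+\int\varphi\,d\mu\Big).
\end{equation}
In particular $\Ptop$ is $1$-Lipschitz, so for (C) it suffices to compute the pressure
of basic potentials.

For a body $G$ define
\[
H_G(w)=\max\{t:(w,t)\in G\}\quad(w\in G_0),\qquad P_G(v)=\sigma_G(v,1).
\]
The map $G\mapsto(G_0,H_G)$ is a bijection from bodies onto pairs consisting of a
compact convex set and a non-negative, concave, upper semi-continuous function on it
with maximum $h$. Since $P_G(v)=\max_w(H_G(w)+v\cdot w)$, Legendre--Fenchel duality
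\cite[Theorem 12.2]{Ro} gives
\begin{equation}\label{eq:fenchel}
H_G(w)=\inf_{v\in\bR^m}\big(P_G(v)-v\cdot w\big)
=\inf_{v\in\bQ^m}\big(P_G(v)-v\cdot w\big),\qquad w\in G_0 .
\end{equation}
The support function of $G$ is $h$-Lipschitz in its last variable, and
\begin{equation}\label{eq:sigma}
\sigma_G(v,s)=sP_G(v/s)\quad(s>0),\qquad\sigma_G(v,s)=\sigma_G(v,0)\quad(s\le0).
\end{equation}

For $G=G(\Phi)$ we have $G_0=\Rot(\Phi)$, and $P_G=P_\Phi$ by \eqref{eq:vp}. The
function $H_G$ is the upper semi-continuous hull of the concave function $\cH_\Phi$,
so the two agree on $\ri\Rot(\Phi)$ \cite[Theorem 7.4]{Ro}. Under (U), the closure in
the definition of $G(\Phi)$ is superfluous. In that case $H_G=\cH_\Phi$ everywhere,
$\Mmax$ is nonempty, compact and convex, and
\begin{equation}\label{eq:slices}
G(\Phi)_t=\{\rv_\Phi(\mu):\mu\in\cM,\ h_\mu\ge t\}.
\end{equation}

For $r\ge0$ we write $G^r=G+(rB\times\{0\})$. This is again a body, and
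$\rho(G,G')\le r$ means that $G\subset(G')^r$ and $G'\subset G^r$.

\begin{lemma}\label{lem:bodies}
Let $G,G'$ be bodies and let $0\le\delta\le h$.
\begin{enumerate}[\rm(i)]
\item If $|s-t|\le\delta$, then $d_H(G_s,G_t)\le d_H(G_{h-\delta},G_h)$. The
right-hand side tends to $0$ with $\delta$, so $t\mapsto G_t$ is continuous.
\item $\rho(G,G')=\sup_{v\ne0}|P_G(v)-P_{G'}(v)|/|v|$. In particular,
$\rho(G(\Phi),G(\Psi))\le\|\Phi-\Psi\|$.
\item $d_H(G,G')\le\rho(G,G')$. If $d_H(G,G')\le\delta$, then
$\rho(G,G')\le\delta+\diam G_{h-\delta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For a unit vector $u$, the function $t\mapsto\sigma_{G_t}(u)$ is concave and
non-increasing. Hence its drop over an interval of length at most $\delta$ is at most
its drop over $[h-\delta,h]$. The Hausdorff distance of compact convex sets is the
largest difference of their support functions on unit vectors, which gives the
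inequality. The compact sets $G_{h-\delta}$ decrease to $G_h$, so they converge to it.

(ii) We have $G\subset(G')^r$ if and only if
$\sigma_G(v,s)\le\sigma_{G'}(v,s)+r|v|$ for all $(v,s)$. By \eqref{eq:sigma} and
continuity, it is enough to check $s=1$. The last assertion follows because $\Ptop$
is $1$-Lipschitz.

(iii) The first inequality is clear. Put $D=\diam G_{h-\delta}$. By (i), slices of
$G$ whose heights differ by at most $\delta$ are at distance at most $D$. If
$w\in G'_t$, then $(w,t)$ is within $\delta$ of a point of $G$, so
$\dist(w,G_t)\le\delta+D$. Now let $w\in G_t$. If $t\le h-\delta$, choose
$w'\in G_{t+\delta}$ with $|w-w'|\le D$. A point of $G'$ within $\delta$ of
$(w',t+\delta)$ has height at least $t$, so $\dist(w,G'_t)\le\delta+D$. If
$t>h-\delta$, then $w\in G_{h-\delta}$, and any point of $G'_h\subset G'_t$ is within
$\delta$ of $G_{h-\delta}$. The same bound follows.
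\end{proof}

\section{Computability of rotation sets and localized entropy}\label{sec:criterion}

In this section we assume nothing about $f$ beyond finite entropy. We begin with a
statement about arbitrary bodies, which we will use in both directions.

\begin{proposition}\label{prop:body}
For a body $G$ with $K=G_0$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $P_G$ is computable;
\item $G$ is computable;
\item $K$ is computable and $H_G$ is computable on $\ri K$.
\end{enumerate}
In this case $H_G$ is upper semi-computable on $K$. The passage from $P_G$ to $G$,
and from $G$ to $H_G|_{\inn K}$, is uniform in the data.
\end{proposition}

\begin{proof}
Assume (i). Then $h=P_G(0)$ is computable. For $\eta>0$ and $s'=\max\{s,\eta\}$,
Equation \eqref{eq:sigma} gives $|\sigma_G(v,s)-s'P_G(v/s')|\le h\eta$. So $\sigma_G$
is computable, and (ii) follows from Lemma \ref{lem:support}. The same lemma shows
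that (ii) implies (i).

Assume (i) and (ii). The projection $K$ of $G$ is computable. Taking minima over more
and more rational $v$ in \eqref{eq:fenchel} shows that $H_G$ is upper semi-computable
on $K$. Let $w\in\inn K$. The concave function $H_G$ is continuous near $w$, so a
rational $q>0$ satisfies $q<H_G(w)$ if and only if $(w,q)\in\inn G$. This is
semi-decidable by Lemma \ref{lem:support}. Together with the lower bound $0$, we can
therefore enumerate lower bounds and upper bounds converging to $H_G(w)$, and we stop
when they are close enough. All steps so far are uniform.

If $K$ is a point, then $H_G=h$ is computable. If $0<\dim K=k<m$, fix a coordinate
projection $\pi:\bR^m\to\bR^k$ that is injective on the affine hull of $K$. The body
$G'=(\pi\times{\rm id})(G)$ is computable, $\pi(\ri K)=\inn G'_0$, and
$H_G=H_{G'}\circ\pi$ on $K$. The previous paragraph applies to $G'$. This proves (iii).

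Assume (iii). Let $(p_j)_{j\ge1}$ be a dense computable sequence in $K$ and put
$w_*=\sum_j2^{-j}p_j$. A linear functional that is maximized over $K$ at $w_*$ is
maximized at every $p_j$, and so is constant on $K$. Hence $w_*\in\ri K$. For rational
$\lambda\in(0,1)$, the sets $K_\lambda=(1-\lambda)K+\lambda w_*$ are uniformly
computable compact subsets of $\ri K$. Thus
\[
P_\lambda(v)=\max_{w\in K_\lambda}\big(H_G(w)+v\cdot w\big)
\]
is computable in $\lambda$ and $v$. By concavity,
\[
(1-\lambda)P_G(v)+\lambda\big(H_G(w_*)+v\cdot w_*\big)\le P_\lambda(v)\le P_G(v).
\]
Therefore $0\le P_G(v)-P_\lambda(v)\le\lambda(h+|v|\diam K)$, which proves (i).
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $f$ be any continuous map of finite entropy and let $\Phi\in C(X,\bR^m)$. The
following are equivalent:
\begin{enumerate}[\rm(i)]
\item $P_\Phi$ is computable;
\item $G(\Phi)$ is computable;
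\item $\Rot(\Phi)$ is computable and $\cH_\Phi$ is computable on $\ri\Rot(\Phi)$.
\end{enumerate}
Under {\rm(C)}, the map $\Phi\mapsto G(\Phi)$ is computable, and
$(\Phi,w)\mapsto\cH_\Phi(w)$ is computable on $\{(\Phi,w):w\in\inn\Rot(\Phi)\}$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:body} to $G=G(\Phi)$, recalling that $P_G=P_\Phi$ and that
$H_G=\cH_\Phi$ on $\ri\Rot(\Phi)$. Under (C), we can compute $P_\Phi(v)$ from oracles
for $\Phi$ and $v$, so the uniform part of the proposition gives the last assertion.
\end{proof}

\begin{remark}
The hypotheses of \cite[Theorem 4.10]{BSW} imply (i). They provide potentials
$\Phi_n$, a computable sequence $\epsilon_n\to0$ with $\|\Phi_n-\Phi\|<\epsilon_n$,
and algorithms for the entropy and rotation vector of the equilibrium state $\mu$ of
$v\cdot\Phi_n$. The number $h_\mu+v\cdot\rv_{\Phi_n}(\mu)=P_{\Phi_n}(v)$ is within
$|v|\epsilon_n$ of $P_\Phi(v)$.
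\end{remark}

Duality also makes the continuity result \cite[Theorem 4.5]{BSW} quantitative.

\begin{proposition}\label{prop:lipschitz}
Let $w\in\inn\Rot(\Phi)$ and $r=\dist(w,\partial\Rot(\Phi))$. If
$\epsilon=\|\Psi-\Phi\|+|w'-w|<r$, then $w'\in\inn\Rot(\Psi)$ and
\[
|\cH_\Psi(w')-\cH_\Phi(w)|\le\frac{\epsilon}{r}\,\cH_\Phi(w).
\]
\end{proposition}

\begin{proof}
Replacing $\Phi$ by $\Phi-w$ and $\Psi$ by $\Psi-w'$, we may assume that $w=w'=0$ and
$\|\Psi-\Phi\|\le\epsilon$. Since $rB\subset\Rot(\Phi)$, the support function of
$\Rot(\Psi)$ is at least $r-\epsilon$ on unit vectors, so $0\in\inn\Rot(\Psi)$. Also
$P_\Phi(v)\ge r|v|$, whence
$|P_\Psi(v)-P_\Phi(v)|\le\epsilon|v|\le(\epsilon/r)P_\Phi(v)$. Now take infima over
$v$ and use \eqref{eq:fenchel}.
\end{proof}

Equality holds for $\Psi=\Phi$ and $w=0$ when $\cH_\Phi(z)=h(1-|z|/r)$ on $rB$. Such
potentials exist by Corollary \ref{cor:continuous} whenever $f$ satisfies (U) and (E).

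\section{Potentials with prescribed rotation set and entropy}\label{sec:distance}

Throughout this section $f$ satisfies (U). Given a body $G$ and a continuous affine
surjection $a:\Mmax\to G_h$, we put
\[
\Delta(\Phi)=\max\Big\{\rho(G(\Phi),G),\ \max_{\Mmax}|\rv_\Phi-a|\Big\}.
\]
By Lemma \ref{lem:bodies}(ii), $\Delta$ is $1$-Lipschitz. It vanishes exactly at the
potentials $\Psi$ with $G(\Psi)=G$ and $\rv_\Psi|_{\Mmax}=a$.

\begin{theorem}\label{thm:distance}
Suppose that $f$ satisfies {\rm(U)}. Then {\rm(E)} holds if and only if, for every
$m$, every $\Phi\in C(X,\bR^m)$, every body $G$, and every continuous affine
surjection $a:\Mmax\to G_h$,
\begin{equation}\label{eq:distance}
\inf\{\|\Psi-\Phi\|:G(\Psi)=G,\ \rv_\Psi|_{\Mmax}=a\}=\Delta(\Phi).
\end{equation}
\end{theorem}

We would like to assign to each invariant measure $\mu$ a rotation vector in
$G_{h_\mu}$. A continuous assignment that does this approximately is easy to build,
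but it is not affine. We turn it into a potential by evaluating it on the empirical
measures
\[
\cE_n:X\to\cP,\qquad\cE_n(x)=\frac1n\sum_{k=0}^{n-1}\delta_{f^k(x)}.
\]
Nonlinear functions of empirical measures are the subject of the nonlinear
thermodynamic formalism \cite{BKL}. Here they take the place of the selection theorem
of \cite{La} that is used in \cite{HLT}.

\subsection{Averaging along orbits}

\begin{lemma}\label{lem:average}
Let $\epsilon>0$, and let $S:\cP\to\bR^m$ be continuous with
\[
\dist(S(\nu),G_{h_\nu})\le\epsilon\quad(\nu\in\cM),\qquad
|S(\nu)-a(\nu)|\le\epsilon\quad(\nu\in\Mmax).
\]
Put $S_n=S\circ\cE_n\in C(X,\bR^m)$. Then, for all sufficiently large $n$,
\[
\dist(\rv_{S_n}(\mu),G_{h_\mu})\le2\epsilon\quad(\mu\in\cM),\qquad
|\rv_{S_n}(\mu)-a(\mu)|\le2\epsilon\quad(\mu\in\Mmax).
\]
Moreover, $\rv_{S_n}(\nu)\to S(\nu)$ for every ergodic $\nu$.
\end{lemma}

\begin{proof}
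If $\nu$ is ergodic, then $\cE_n(x)\to\nu$ for $\nu$-almost every $x$. So the last
assertion follows from dominated convergence.

Suppose that one of the two inequalities fails along a sequence $n_k\to\infty$ and
measures $\mu_k$. Let $\lambda_k=(\cE_{n_k})_*\mu_k$, a probability measure on the
compact space $\cP$. Passing to a subsequence, we may assume that
\[
\mu_k\to\mu,\qquad h_{\mu_k}\to t,\qquad\lambda_k\to\lambda .
\]
By (U), $t\le h_\mu$. For $\varphi\in C(X,\bR)$, the continuous function
$\nu\mapsto|\int(\varphi\circ f-\varphi)\,d\nu|$ is at most $2\|\varphi\|/n_k$ on the
support of $\lambda_k$. Hence $\lambda$ is supported on $\cM$. Since $\mu_k$ is
invariant, it is the barycenter of $\lambda_k$, and so $\mu$ is the barycenter of
$\lambda$. Finally,
\[
\rv_{S_{n_k}}(\mu_k)=\int S\,d\lambda_k\longrightarrow z:=\int S\,d\lambda .
\]

Let $\eta>0$. Cover $\cM$ by finitely many closed convex subsets on each of which $S$
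oscillates by at most $\eta$. Partition $\cM$ into finitely many Borel sets $A_j$,
each contained in one of these subsets, and discard those of $\lambda$-measure zero.
Put $c_j=\lambda(A_j)$, and let $\nu_j$ be the barycenter of $c_j^{-1}\lambda|_{A_j}$.
Then $\nu_j$ lies in the closed convex set that contains $A_j$. Consequently,
\[
\mu=\sum_jc_j\nu_j,\qquad h_\mu=\sum_jc_jh_{\nu_j},\qquad
\Big|z-\sum_jc_jS(\nu_j)\Big|\le\eta .
\]
The points $(S(\nu_j),h_{\nu_j})$ lie in the convex set $G^\epsilon$, and therefore so
does $(\sum_jc_jS(\nu_j),h_\mu)$. Letting $\eta\to0$ gives
$\dist(z,G_{h_\mu})\le\epsilon$. Now $G_{h_\mu}\subset G_t$, and $G_{h_{\mu_k}}\to G_t$
by Lemma \ref{lem:bodies}(i). Hence
\[
\limsup_{k\to\infty}\dist\big(\rv_{S_{n_k}}(\mu_k),G_{h_{\mu_k}}\big)\le\epsilon ,
\]
so the first inequality cannot fail for all $k$.

If the second one fails for all $k$, then all $\mu_k$ lie in $\Mmax$, and so does
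$\mu$. As $h_\mu=\sum_jc_jh_{\nu_j}$, every $\nu_j$ lies in $\Mmax$. Since $a$ is
affine, $|\sum_jc_jS(\nu_j)-a(\mu)|\le\epsilon$, and thus $|z-a(\mu)|\le\epsilon$.
Because $a(\mu_k)\to a(\mu)$, this is again a contradiction.
\end{proof}

\subsection{The perturbation}

\begin{lemma}\label{lem:step}
Assume {\rm(E)}. If $\Delta(\Phi)<r$ and $\epsilon>0$, then there is
$\Psi\in C(X,\bR^m)$ with $\|\Psi-\Phi\|<r$ and $\Delta(\Psi)\le3\epsilon$.
\end{lemma}

\begin{proof}
First, we choose finitely many ergodic measures whose rotation vectors will fill $G$.
By Lemma \ref{lem:bodies}(i) there is $N\in\bN$ such that, with $\delta=h/N$,
\begin{equation}\label{eq:mesh}
d_H(G_s,G_t)\le\epsilon\quad\text{whenever }|s-t|\le2\delta .
\end{equation}
For $j=1,\dots,N$ take a finite $\epsilon$-net of $G_{j\delta}$. List the points of
all these nets, together with their heights $j\delta$, as $(w_i,\tau_i)$,
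$i=1,\dots,\ell$. Since $\rho(G(\Phi),G)<r$, Equation \eqref{eq:slices} provides, for
each $i$, a measure of entropy at least $\tau_i$ whose rotation vector is at distance
less than $r$ from $w_i$. Applying (E) to these measures, we obtain ergodic measures
$\nu_i$ with
\begin{equation}\label{eq:nui}
|\rv_\Phi(\nu_i)-w_i|<r,\qquad\tau_i-\delta<h_{\nu_i}<\tau_i .
\end{equation}
By aiming at distinct values of the entropy, we make the $\nu_i$ pairwise distinct.
Note that $\nu_i\notin\Mmax$ and $w_i\in G_{h_{\nu_i}}$.

Second, we construct the map $S$. For each $\mu\in\cM$ choose $w_\mu\in G_{h_\mu}$
such that $q_\mu=w_\mu-\rv_\Phi(\mu)$ satisfies $|q_\mu|<r$. This is possible because
$\Delta(\Phi)<r$, and we can take $w_{\nu_i}=w_i$ for all $i$ and $w_\mu=a(\mu)$ for
$\mu\in\Mmax$. Each $\mu\in\cM$ has an open neighborhood $V_\mu$ in $\cP$ such that
\begin{enumerate}[(a)]
\item $\dist(\rv_\Phi(\nu)+q_\mu,G_{h_\nu})\le\epsilon$ for $\nu\in V_\mu\cap\cM$;
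\item $|\rv_\Phi(\nu)+q_\mu-a(\nu)|\le\epsilon$ for $\nu\in V_\mu\cap\Mmax$;
\item $\nu_i\notin V_\mu$ unless $\nu_i=\mu$.
\end{enumerate}
To get (a), use Lemma \ref{lem:bodies}(i) to find $\eta>0$ such that the slice at
height $\min\{h,h_\mu+\eta\}$ contains a point within $\epsilon/2$ of $w_\mu$. By (U),
this slice is contained in $G_{h_\nu}$ for $\nu$ near $\mu$, and $\rv_\Phi$ is
continuous. To get (b), use the continuity of $a$ if $\mu\in\Mmax$, and choose $V_\mu$
disjoint from the closed set $\Mmax$ otherwise.

Take a finite subcover $V_{\mu_1},\dots,V_{\mu_p}$ of $\cM$. Let
$\chi_0,\chi_1,\dots,\chi_p$ be a continuous partition of unity on $\cP$ subordinate
to $\cP\setminus\cM,V_{\mu_1},\dots,V_{\mu_p}$, and define on $\cP$
\[
Q=\sum_{j=1}^p\chi_j\,q_{\mu_j},\qquad S=\rv_\Phi+Q .
\]
Then $\max|Q|<r$. For $\nu\in\cM$, the point $S(\nu)$ is a convex combination of the
points $\rv_\Phi(\nu)+q_{\mu_j}$ with $\nu\in V_{\mu_j}$. By (a), (b) and the
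convexity of $G_{h_\nu}$, the map $S$ satisfies the hypotheses of Lemma
\ref{lem:average}. By (c), $S(\nu_i)=w_i$.

Third, we put $\Psi=\Phi+Q\circ\cE_n$, so that $\|\Psi-\Phi\|<r$. The function
$\rv_\Phi\circ\,\cE_n$ is a Birkhoff average of $\Phi$, and hence
$\rv_\Psi=\rv_{S_n}$ on $\cM$. By Lemma \ref{lem:average}, we can fix $n$ so large that
\[
G(\Psi)\subset G^{2\epsilon},\qquad\max_{\Mmax}|\rv_\Psi-a|\le2\epsilon,\qquad
|\rv_\Psi(\nu_i)-w_i|\le\epsilon\quad(1\le i\le\ell).
\]

It remains to prove that $G\subset G(\Psi)^{3\epsilon}$. Let $w\in G_t$. If
$t>h-\delta$, then by \eqref{eq:mesh} the point $w$ is within $\epsilon$ of $a(\mu)$
for some $\mu\in\Mmax$. It is thus within $3\epsilon$ of $\rv_\Psi(\mu)\in G(\Psi)_t$.
If $t\le h-\delta$, put $j=\lceil t/\delta\rceil+1\le N$, so that
$\delta\le j\delta-t<2\delta$. By \eqref{eq:mesh}, $w$ is within $2\epsilon$ of some
$w_i$ with $\tau_i=j\delta$, and so within $3\epsilon$ of $\rv_\Psi(\nu_i)$. By
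\eqref{eq:nui} we have $h_{\nu_i}>t$, so $\rv_\Psi(\nu_i)\in G(\Psi)_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:distance}]
Assume (E). Since $\Delta$ is $1$-Lipschitz, the infimum in \eqref{eq:distance} is at
least $\Delta(\Phi)$. Let $\eta>0$, $r_0=\Delta(\Phi)+\eta$, and $r_k=2^{-k}\eta$ for
$k\ge1$. Starting from $\Phi_0=\Phi$, Lemma \ref{lem:step} gives potentials $\Phi_k$
with $\|\Phi_{k+1}-\Phi_k\|<r_k$ and $\Delta(\Phi_{k+1})<r_{k+1}$. They converge
uniformly to a potential $\Psi$ with $\Delta(\Psi)=0$ and
$\|\Psi-\Phi\|\le\Delta(\Phi)+2\eta$. This proves \eqref{eq:distance}.

Conversely, assume that \eqref{eq:distance} always holds. Let $\mu\in\cM$ and
$t\in[0,h_\mu]$. As $h>0$, a diagonal argument lets us assume that $t<h$. The sets
$\{\nu:|\rv_\Phi(\nu)-\rv_\Phi(\mu)|<2\epsilon\}$, with $m$, $\Phi\in C(X,\bR^m)$ and
$\epsilon>0$ arbitrary, form a neighborhood basis at $\mu$. It suffices to find an
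ergodic measure of entropy $t$ in each of them. Put
\[
\Phi'=(\Phi,0):X\to\bR^{m+1},\qquad p=(\rv_\Phi(\mu),\epsilon),\qquad
G=\conv\big(G(\Phi')\cup(\{p\}\times[0,t])\big).
\]
Then $G$ is a body with $G(\Phi')\subset G\subset G(\Phi')^\epsilon$ and
$G_h=G(\Phi')_h$. Applying \eqref{eq:distance} with $a=\rv_{\Phi'}|_{\Mmax}$, we find
$\Psi$ with $G(\Psi)=G$ and $\|\Psi-\Phi'\|<2\epsilon$. The point $p$ is the only
maximizer of the last coordinate on $\Rot(\Psi)$, and $\cH_\Psi(p)=t$. Take a measure
with $\Psi$-rotation vector $p$ and entropy $t$. Almost every ergodic component $\nu$
of it has $\rv_\Psi(\nu)=p$, hence $h_\nu\le t$. Since these entropies average to $t$,
some such $\nu$ has $h_\nu=t$. Comparing the first $m$ coordinates of $\rv_\Psi(\nu)$
and $\rv_{\Phi'}(\nu)$ gives $|\rv_\Phi(\nu)-\rv_\Phi(\mu)|<2\epsilon$.
\end{proof}

\begin{corollary}\label{cor:continuous}
Assume {\rm(U)} and {\rm(E)}. A body $G$ is the entropy body of a continuous potential
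if and only if $G_h$ is a continuous affine image of $\Mmax$. Every pointed body has
this property and satisfies \eqref{eq:pointed}.
\end{corollary}

\begin{proof}
Necessity follows from $G(\Psi)_h=\rv_\Psi(\Mmax)$, and sufficiency from Theorem
\ref{thm:distance}. If $G$ is pointed, then $a$ is constant. The condition
$\rv_\Psi|_{\Mmax}=a$ then follows from $G(\Psi)=G$, and
$\max_{\Mmax}|\rv_\Phi-a|=d_H(G(\Phi)_h,G_h)\le\rho(G(\Phi),G)$.
\end{proof}

\section{Computability of the realizing potential}\label{sec:algorithm}

In this section $f$ satisfies (U), (E) and (C). In particular, $h$ is computable. The
choices made in Section \ref{sec:distance} need not be effective. We use that section
only to know that a certain search terminates, as in \cite[Section 3]{He}. First, we
pass from the Hausdorff distance, which we can compute, to the distance $\rho$.

\begin{lemma}\label{lem:modulus}
From an oracle for a pointed body $G$ and a rational $\epsilon>0$, one can compute a
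rational $\delta\in(0,\epsilon)$ such that every body $G'$ with $d_H(G,G')<\delta$
satisfies $\rho(G,G')<\epsilon$.
\end{lemma}

\begin{proof}
For $\delta=2^{-k}<h/5$, the oracle gives a finite rational set $F$ with
$d_H(F,G)<\delta$. Let $t_F$ be the largest height of a point of $F$, so that
$|t_F-h|<\delta$, and let
\[
W=\{w:(w,t)\in F\text{ for some }t>t_F-3\delta\}.
\]
Then $G_{h-\delta}\subset W+\delta B$ and $W\subset G_{h-5\delta}+\delta B$. By the
first inclusion, $3\delta+\diam W$ is an upper bound for $\delta+\diam G_{h-\delta}$.
By the second, and because $G_h$ is a point, this bound tends to $0$ as $k\to\infty$.
We search for a $k$ for which it is less than $\epsilon$ and apply Lemma
\ref{lem:bodies}(iii).
\end{proof}

\begin{theorem}\label{thm:algorithm}
Assume {\rm(U)}, {\rm(E)} and {\rm(C)}. There is a Turing machine that converts any
oracle for a pointed body $G$ into an oracle for a potential $\Psi$ with $G(\Psi)=G$.
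If $G$ is computable, then the computable potentials are dense in
$\{\Psi:G(\Psi)=G\}$.
\end{theorem}

\begin{proof}
Put $Z=\{\Psi:G(\Psi)=G\}$, which is nonempty by Corollary \ref{cor:continuous}. Let
$\delta_n$ be the number given by Lemma \ref{lem:modulus} for $\epsilon=2^{-n}$. Call
a basic potential $\Theta$ \emph{$n$-good} if $d_H(G(\Theta),G)<\delta_n$. This is
semi-decidable by Theorem \ref{thm:criterion}. By Lemma \ref{lem:bodies}, every basic
potential at distance less than $\delta_n$ from $Z$ is $n$-good. In particular, a
search finds a $0$-good potential $\Theta_0$.

Suppose that an $n$-good potential $\Theta_n$ has been found. Then
$\rho(G(\Theta_n),G)<2^{-n}$, so by \eqref{eq:pointed} there is $\Psi'\in Z$ with
$\|\Psi'-\Theta_n\|<2^{-n}$. Every basic potential $\Theta$ close enough to $\Psi'$ is
$(n+1)$-good and satisfies $\|\Theta-\Theta_n\|<2^{-n}$. Both conditions are
semi-decidable. Testing all basic potentials in parallel, we therefore find one that
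satisfies them, and we call it $\Theta_{n+1}$.

The sequence $(\Theta_n)$ converges to a potential $\Psi$ with
$\|\Psi-\Theta_n\|<2^{-n+1}$, so $(\Theta_{n+1})_n$ is an oracle for $\Psi$. Moreover,
$G(\Psi)=\lim G(\Theta_n)=G$.

For the last assertion, let $\Psi_0\in Z$ and $n\in\bN$. Start the search at stage $n$
from a basic potential at distance less than $\delta_n$ from $\Psi_0$. The result is a
computable element of $Z$ within $3\cdot2^{-n}$ of $\Psi_0$.
\end{proof}

\begin{theorem}\label{thm:converse}
Suppose that $f$ satisfies {\rm(U)}, {\rm(E)}, {\rm(C)} and has a unique measure of
maximal entropy. Let $K\subset\bR^m$ be nonempty and let $H:K\to[0,\infty)$. There is
a computable potential $\Phi$ with $\Rot(\Phi)=K$ and $\cH_\Phi=H$ if and only if
\begin{enumerate}[\rm(a)]
\item $K$ is compact and convex, $H$ is concave and upper semi-continuous, and
$\max H=h$ is attained at exactly one point; and
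\item $K$ is computable and $H$ is computable on $\ri K$.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (a) says that $(K,H)=(G_0,H_G)$ for a pointed body $G$. By Proposition
\ref{prop:body}, condition (b) then says that $G$ is computable. If $\Phi$ is
computable, then $G(\Phi)$ is pointed by \eqref{eq:slices} and computable by Theorem
\ref{thm:criterion}. Conversely, every computable pointed body is the entropy body of
a computable potential by Theorem \ref{thm:algorithm}.
\end{proof}

In dual form, we obtain an effective version of the realization of pressure functions
in \cite{KQ,HLT}.

\begin{corollary}\label{cor:pressure}
Under the hypotheses of Theorem \ref{thm:converse}, a function $F:\bR^m\to\bR$ is the
pressure function of a computable potential if and only if $F$ is computable, convex
and differentiable at $0$, $F(0)=h$, and every supporting affine function
$v\mapsto t+v\cdot w$ of $F$ has $t\ge0$.
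\end{corollary}

\begin{proof}
Let $F=P_\Phi$ with $\Phi$ computable. Then $F$ is computable and convex, and
$F(0)=h$. If $t+v\cdot w$ supports $F$, then $F(v)-v\cdot w$ is bounded below, which
forces $w\in\Rot(\Phi)$. By \eqref{eq:fenchel}, $t=\cH_\Phi(w)\ge0$. Support at $0$
means $t=h$, which determines $w$. Hence $F$ is differentiable at $0$.

Conversely, given $F$, let
$G=\{(w,t):t\ge0,\ t+v\cdot w\le F(v)\text{ for all }v\}$. On this closed convex set
we have $t\le h$ and $|w|\le\max_{|v|=1}F(v)$, and $G_h=\{\nabla F(0)\}$. So $G$ is a
pointed body. Every supporting affine function of $F$ gives a point of $G$, and hence
$P_G=F$. Now apply Proposition \ref{prop:body} and Theorem \ref{thm:algorithm}.
\end{proof}

\section{Computable potentials for shift maps}\label{sec:shifts}

We refer to \cite{LM} for background on SFTs and sofic shifts. The facts in this
section about these systems are classical, and we include the short arguments. Ergodic
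measures are \emph{entropy-dense} if the condition in (E) holds for $t=h_\mu$ and
every $\mu\in\cM$.

\begin{lemma}\label{lem:E}
If ergodic measures are entropy-dense and measures of zero entropy are dense in $\cM$,
then {\rm(E)} holds.
\end{lemma}

\begin{proof}
Let $Y$ be the closure of $\{(\nu,h_\nu):\nu\text{ ergodic}\}$ in $\cM\times\bR$. By
the first hypothesis, $Y$ is the closure of the graph of the affine function
$\mu\mapsto h_\mu$, so it is convex. By the second, it contains $\cM\times\{0\}$.
Hence it contains the segment from $(\mu,0)$ to $(\mu,h_\mu)$ for every $\mu$.
\end{proof}

For instance, the lemma applies to expansive homeomorphisms with the periodic
specification property \cite{Si,EKW}.

\begin{proposition}\label{prop:shift}
A transitive SFT or sofic shift with $h>0$, one-sided or two-sided, satisfies
{\rm(U)}, {\rm(E)}, {\rm(C)} and has a unique measure of maximal entropy.
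\end{proposition}

\begin{proof}
Property (U) holds for all subshifts of positive entropy. Let $X$ be a transitive SFT,
given by an irreducible transition matrix. Its Parry measure is the unique measure of
maximal entropy and has full support \cite{Wa}. The pressure of a locally constant
rational potential is the logarithm of the Perron--Frobenius eigenvalue of an
irreducible matrix with computable entries. It is therefore computable, uniformly in
the potential, see \cite{Sp} or \cite[Section 6]{BSW}. This gives (C).

Let $\mu\in\cM$. Mixing $\mu$ with a small multiple of the Parry measure changes $\mu$
and $h_\mu$ arbitrarily little, so for entropy-density we may assume that $\mu$ has
full support. The $k$-step Markov measure that agrees with $\mu$ on words of length
$k+1$ is supported on $X$. It is ergodic because the graph of words of length $k$ is
strongly connected. As $k\to\infty$ these measures converge to $\mu$. Their entropies
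are the conditional entropies of $x_{k+1}$ given $x_1,\dots,x_k$ under $\mu$, which
converge to $h_\mu$. Thus ergodic measures are entropy-dense. Closing up long initial
words of a generic point by connecting words of bounded length shows that every
ergodic measure is a limit of periodic measures. So (E) follows from Lemma
\ref{lem:E}.

A transitive sofic shift is the image of a transitive SFT under a bounded-to-one
one-block code $\pi$. The map $\pi_*$ on invariant measures is continuous and onto,
and it preserves entropy and ergodicity. Hence (E) and the uniqueness of the measure
of maximal entropy pass to the factor. So does (C), because
$\Ptop(\varphi)=\Ptop(\varphi\circ\pi)$.
\end{proof}

\begin{theorem}\label{thm:shift}
Let $f:X\to X$ be a transitive SFT or sofic shift, one-sided or two-sided, with $h>0$.
A nonempty set $K\subset\bR^m$ and a function $H:K\to[0,\infty)$ are the rotation set
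and the localized entropy of a computable potential if and only if they satisfy
{\rm(a)} and {\rm(b)} of Theorem \ref{thm:converse}.
\end{theorem}

\begin{proof}
Combine Proposition \ref{prop:shift} and Theorem \ref{thm:converse}.
\end{proof}

\section{Entropy at boundary points}\label{sec:boundary}

\subsection{Boundary values of computable potentials}
By Theorem \ref{thm:converse}, describing the boundary values of the localized entropy
is now a problem about convex sets.

\begin{theorem}\label{thm:boundary}
Suppose that $f$ satisfies {\rm(U)}, {\rm(E)}, {\rm(C)} and has a unique measure of
maximal entropy. Let $K\subset\bR^m$ be a computable compact convex set with nonempty
interior, and let $g:\partial K\to[0,h]$. There is a computable potential $\Phi$ with
$\Rot(\Phi)=K$ and $\cH_\Phi|_{\partial K}=g$ if and only if $g$ is upper
semi-computable, is concave on every segment in $\partial K$, and equals $h$ at no
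more than one point.
\end{theorem}

\begin{proof}
Necessity follows from Proposition \ref{prop:body} and Theorem \ref{thm:converse}. For
sufficiency, Theorem \ref{thm:algorithm} shows that it is enough to construct a
computable pointed body $G$ with $G_0=K$ and $H_G=g$ on $\partial K$.

After a rational translation, $0\in\inn K$. The gauge
$\gamma(z)=\max_{|u|=1}u\cdot z/\sigma_K(u)$ of $K$ is computable, and hence so is the
compact set $\partial K=\{u/\gamma(u):|u|=1\}$. Let $(g_n)_{n\ge1}$ be a computable
non-increasing sequence of functions on $\partial K$ with limit $g$. Replacing $g_n$
by $\min\{g_n,h\}$, we may assume that $g_n\le h$. Put $c_n=1-2^{-n}$, $c_\infty=1$,
$g_\infty=g$, and
\[
\Gamma_n=\{(c_nw,c_nt):w\in\partial K,\ 0\le t\le g_n(w)\},\qquad1\le n\le\infty .
\]
Thus we place the successive upper approximations of $g$ over smaller copies of
$\partial K$ that converge to $\partial K$. Let $T=\{0\}\times[0,h]$ if $g<h$
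everywhere, and $T=\emptyset$ otherwise. Define
\[
A=T\cup\Gamma_\infty\cup\bigcup_{1\le n<\infty}\Gamma_n,\qquad G=\conv A .
\]

Each $\Gamma_n$ is compact; for $n=\infty$ this holds because $g$ is upper
semi-continuous. A limit of points of $\Gamma_{n_k}$ with $n_k\to\infty$ has the form
$(w,t)$ with $w\in\partial K$ and $0\le t\le g_N(w)$ for all $N$, so it lies in
$\Gamma_\infty$. Hence $A$ and $G$ are compact. Let $R$ bound the norm on
$K\times[0,h]$. For $N<n\le\infty$ we have $g_n\le g_N$, so every point of $\Gamma_n$
is within $2^{-N}R$ of $\Gamma_N$. The sets $T\cup\Gamma_1\cup\dots\cup\Gamma_N$ are
uniformly computable, and therefore $A$ is computable. Since $\sigma_G=\sigma_A$, so
is $G$.

The set $A$ is preserved by the linear maps $(w,t)\mapsto(w,st)$, $0\le s\le1$, and
it has exactly one point of height $h$. Hence $G$ is a pointed body. Clearly $G_0=K$,
and $H_G\ge g$ on $\partial K$.

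Finally, let $(w,t)\in G$ with $w\in\partial K$. Write it as a convex combination,
with positive weights $b_i$, of points $(w_i,t_i)\in A$. All $w_i$ lie in a supporting
hyperplane of $K$ at $w$, so their convex hull is contained in $\partial K$. Since $T$
and the sets $\Gamma_n$ with $n<\infty$ lie over $\inn K$, we get
$(w_i,t_i)\in\Gamma_\infty$. By concavity, $t\le\sum_ib_ig(w_i)\le g(w)$. Thus $H_G=g$
on $\partial K$.
\end{proof}

If $K$ is strictly convex, the concavity condition is void. Every upper
semi-computable function $\partial K\to[0,h)$ then occurs, however discontinuous it is.

\begin{corollary}\label{cor:values}
Let $f$ be as in Theorem \ref{thm:boundary} and let $m\ge1$. The numbers
$\cH_\Phi(w)$, with $\Phi:X\to\bR^m$ and $w\in\partial\Rot(\Phi)$ computable, are
exactly the upper semi-computable numbers in $[0,h]$. There is a computable $\Phi$
with $\Rot(\Phi)=B$ such that $\cH_\Phi(w)$ is non-computable for every
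$w\in\partial B$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:body}, all these numbers are upper semi-computable. Given an
upper semi-computable $\alpha\in[0,h)$, apply Theorem \ref{thm:boundary} with $K=B$
and $g\equiv\alpha$. The value $h$ is obtained from a constant potential. For the last
assertion take $\alpha=q\sum_{n\notin J}2^{-n}$, where $q\in(0,h)$ is rational and
$J\subset\{1,2,\dots\}$ is the halting set.
\end{proof}

Non-computable values also occur for very regular potentials. The following
construction is a variant of those of subshifts with non-computable entropy, see
\cite{HS}. On a one-sided shift, $\var_k\varphi$ denotes the largest oscillation of
$\varphi$ on a cylinder of length $k$.

\begin{proposition}\label{prop:regular}
Let $X$ be a transitive one-sided SFT with $h>0$, let $(\omega_k)_{k\ge1}$ be a
computable decreasing sequence of positive rationals, and let $\alpha\in[0,h)$ be
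upper semi-computable. There is a computable $\varphi:X\to\bR$ with
$\var_k\varphi\le\omega_k$ for all $k$, such that $\Rot(\varphi)=[-b,0]$ with $b>0$
and $\cH_\varphi(0)=\alpha$.
\end{proposition}

\begin{proof}
Let $h>q_1>q_2>\cdots$ be a computable sequence of rationals with limit $\alpha$.
Every SFT $Y$ of positive entropy contains SFTs whose entropies are dense in
$[0,\htop(Y)]$, see \cite{De}, and the entropy of an SFT is computable from its
forbidden words. Starting from $Y_0=X$, we can therefore find by search SFTs
$Y_n\subset Y_{n-1}$ with $q_{n+1}<\htop(Y_n)<q_n$. By upper semi-continuity of the
entropy, $Y=\bigcap_nY_n$ has topological entropy $\alpha$. Enumerate the words
forbidden in the process as $u_1,u_2,\dots$, and put
\[
\varphi=-\sum_{j\ge1}2^{-j}\omega_{|u_j|}\mathbf 1_{[u_j]},
\]
where $[u]$ is the cylinder of the word $u$ and $|u|$ is its length. This potential is
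computable. Only words longer than $k$ contribute to $\var_k\varphi$, so
$\var_k\varphi\le\omega_k$. An invariant measure has $\varphi$-integral $0$ if it is
supported on $Y$, and a negative integral otherwise. The latter case occurs because
$\alpha<h$, and the claim follows from the variational principle.
\end{proof}

\subsection{Continuity of the global entropy function}
An example of a discontinuity of $(\Phi,w)\mapsto\cH_\Phi(w)$ is given in
\cite[Theorem 7.3]{BSW}. The distance formula locates all of them. For $m=1$ and
transitive SFTs, compare \cite[Theorem A]{BW}.

\begin{theorem}\label{thm:continuity}
Assume {\rm(U)} and {\rm(E)}. The function $(\Phi,w)\mapsto\cH_\Phi(w)$, defined for
$\Phi\in C(X,\bR^m)$ and $w\in\Rot(\Phi)$, is continuous at $(\Phi,w)$ if and only if
$w\in\inn\Rot(\Phi)$ or $\cH_\Phi(w)=0$.
\end{theorem}

\begin{proof}
Continuity at interior points is Proposition \ref{prop:lipschitz}. By
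\eqref{eq:fenchel} the function is an infimum of continuous functions, so it is upper
semi-continuous. Being non-negative, it is continuous wherever it vanishes.

Now let $w\in\partial\Rot(\Phi)$ with $\cH_\Phi(w)>0$. Take $p\notin\Rot(\Phi)$
arbitrarily close to $w$, and put $G=\conv(G(\Phi)\cup\{(p,0)\})$. This body satisfies
$G_h=G(\Phi)_h$, $\rho(G(\Phi),G)\le|p-w|$ and $H_G(p)=0$. Theorem \ref{thm:distance},
with $a=\rv_\Phi|_{\Mmax}$, gives $\Psi$ with $\|\Psi-\Phi\|<2|p-w|$ and $G(\Psi)=G$.
So $(\Psi,p)$ is arbitrarily close to $(\Phi,w)$, while $\cH_\Psi(p)=0$.
\end{proof}

\begin{remark}
Two problems are not addressed here. If $f$ has several measures of maximal entropy,
Corollary \ref{cor:continuous} still describes all entropy bodies of continuous
potentials, but Theorem \ref{thm:algorithm} covers only the pointed ones. Also, the
potentials produced by Theorem \ref{thm:algorithm} cannot in general be H\"older
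continuous, since on a transitive SFT that would make the pressure function
real-analytic. Proposition \ref{prop:regular} shows that H\"older continuity does not
restore computability at the boundary, but we do not characterize the entropy bodies
of H\"older potentials.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BDWY} M. Burr, S. Das, C. Wolf and Y. Yang, \emph{Computability of
topological pressure on compact shift spaces beyond finite type}, Nonlinearity
\textbf{35} (2022); arXiv:2010.14686.

\bibitem{BSW} M. Burr, M. Schmoll and C. Wolf, \emph{On the computability of rotation
sets and their entropies}, Ergodic Theory Dynam. Systems \textbf{40} (2020);
arXiv:1706.07973.

\bibitem{BW} M. Burr and C. Wolf, \emph{Computability at zero temperature},
Nonlinearity \textbf{33} (2020); arXiv:1809.00147.

\bibitem{BKL} J. Buzzi, B. Kloeckner and R. Leplaideur, \emph{Nonlinear thermodynamical
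formalism}, Ann. H. Lebesgue \textbf{6} (2023).

\bibitem{De} A. Desai, \emph{Subsystem entropy for $\mathbb Z^d$ sofic shifts}, Indag.
Math. \textbf{17} (2006), 353--359.

\bibitem{EKW} A. Eizenberg, Y. Kifer and B. Weiss, \emph{Large deviations for
$\mathbb Z^d$-actions}, Comm. Math. Phys. \textbf{164} (1994), 433--454.

\bibitem{GH} L. Gayral and M. Hoyrup, \emph{Computable ergodic optimisation},
arXiv:2607.11404.

\bibitem{He} C. E. Hedges, \emph{Computing freezing potentials from prescribed ergodic
measures}, arXiv:2612.15809.

\bibitem{HP} C. E. Hedges and R. Pavlov, \emph{Computability of pressure for subshifts
on countable amenable groups}, Nonlinearity \textbf{38} (2025), 075013.

\bibitem{HS} P. Hertling and C. Spandl, \emph{Shifts with decidable language and
non-computable entropy}, Discrete Math. Theor. Comput. Sci. \textbf{10} (2008).

\bibitem{HLT} X. Hou, W. Lin and X. Tian, \emph{Complete realization of multifractal
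entropy spectra and pressure functions}, arXiv:2605.20617.

\bibitem{KQ} T. Kucherenko and A. Quas, \emph{Flexibility of the pressure function},
Comm. Math. Phys. \textbf{395} (2022); arXiv:2108.00451.

\bibitem{KW} T. Kucherenko and C. Wolf, \emph{Geometry and entropy of generalized
rotation sets}, Israel J. Math. \textbf{199} (2014); arXiv:1210.0135.

\bibitem{La} A. J. Lazar, \emph{Spaces of affine continuous functions on simplexes},
Trans. Amer. Math. Soc. \textbf{134} (1968), 503--525.

\bibitem{LM} D. Lind and B. Marcus, \emph{An Introduction to Symbolic Dynamics and
Coding}, Cambridge University Press, 1995.

\bibitem{PM} S. Pavez-Molina, \emph{Generic rotation sets}, arXiv:1912.04428.

\bibitem{Ro} R. T. Rockafellar, \emph{Convex Analysis}, Princeton University Press,
1970.

\bibitem{Si} K. Sigmund, \emph{On dynamical systems with the specification property},
Trans. Amer. Math. Soc. \textbf{190} (1974), 285--299.

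\bibitem{Sp} C. Spandl, \emph{Computability of topological pressure for sofic shifts
with applications in statistical physics}, J.UCS \textbf{14} (2008), 876--895.

\bibitem{Wa} P. Walters, \emph{An Introduction to Ergodic Theory}, Springer, 1982.

\bibitem{We} K. Weihrauch, \emph{Computable Analysis: An Introduction}, Springer, 2000.

\bibitem{Wo} C. Wolf, \emph{A shift map with a discontinuous entropy function},
Discrete Contin. Dyn. Syst. \textbf{40} (2020); arXiv:1803.02440.

\end{thebibliography}

\end{document}
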